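\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\step}[1]{\par\medskip\noindent{\it\underline{#1}}.\ }
\newcommand{\done}{\hfill\rule{0.2cm}{0.2cm}}

\title{A short proof of the Chae--Wolf theorem on discretely self-similar
singularities of the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chae and Wolf proved that a backward $\lambda$-discretely self-similar solution
of the Navier-Stokes equations with $|u|\le C_*/(\sqrt{-t}+|x|)$ vanishes if
$\lambda$ is close to $1$. We prove this using Duhamel's formula and the maximum
principle, and obtain the explicit range $\lambda-1\le c(1+C_*)^{-2}$. We also give
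a short proof of their decay estimate for solutions with values in $L^p$.

\noindent{\bf keywords:} Navier-Stokes equations, discrete self-similarity,
minimal period
\end{abstract}

\section{Introduction}

Let $Q=\R^3\times(-\infty,0)$. This note deals with smooth solutions in $Q$ of
\begin{equation}\label{NS}
\partial_t u+(u\cdot\nabla)u-\Delta u=-\nabla\pi,\qquad \nabla\cdot u=0 .
\end{equation}
No growth condition is imposed on the pressure $\pi$. For $\theta>0$ write
\[
u_\theta(x,t)=\theta u(\theta x,\theta^2t).
\]
If $u$ is a solution, so is $u_\theta$. One calls $u$ (backward)
\emph{self-similar} if $u_\theta=u$ for every $\theta$, and \emph{discretely
self-similar} with factor $\lambda>1$, or $\lambda$-DSS, if $u_\lambda=u$.
Self-similar singularities were proposed by Leray \cite{Le}. They were excluded by
Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak \cite{NRS} for profiles in $L^3$,
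and by Tsai \cite{Ts} under weaker hypotheses. Chae and Wolf \cite{CW} then excluded
$\lambda$-DSS singularities with $\lambda$ near $1$, under a Type I bound. In the
opposite direction, Alp\"oge and Buckmaster have recently announced a Type I blow-up
with a DSS profile; see \cite[Section 1.3]{LR}.

We know of two proofs of the theorem of Chae and Wolf. The original one argues by
contradiction and gives no value for the threshold. It uses weighted derivative
bounds, energy and pressure estimates, compactness, an $\var$-regularity criterion
and Tsai's theorem. The second, due to Pineau and Vicol
\cite[Theorem 1.6]{PV}, is quantitative and extends to rotated solutions. It
constructs a weight in the kernel of the adjoint of the head pressure operator,
proves Gaussian upper and lower bounds for it, deduces that the local enstrophy is
small, and concludes by a separate enstrophy estimate. Both proofs treat $u$ as
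\emph{approximately} self-similar, and so both need an argument that turns
smallness into vanishing.

Here we show that $u$ is \emph{exactly} self-similar when $\lambda$ is near $1$. The
difference $u_\mu-u$ solves a linear equation and has mean zero along the orbits of
the scaling, and these two facts force its weighted supremum to be at most half of
itself. What remains is the classical maximum principle argument for Leray's
equation, which we include in full.

We reprove both main results of \cite{CW}. The first one supplies the Type I bound.
As in \cite{CW}, a point of $\overline Q$ is \emph{regular} if $u$ is bounded near it.

\begin{thm}\label{thmA}
Let $3\le p<\infty$ and $\lambda>1$. If
$u\in C((-\infty,0);L^p(\R^3))\cap C^\infty(Q)$ is a $\lambda$-DSS solution of
\eqref{NS}, then for some constant $C_*$
\begin{equation}\label{typeI}
|u(x,t)|\le\frac{C_*}{\sqrt{-t}+|x|}\qquad\forall\,(x,t)\in Q.
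\end{equation}
In particular, every point of $\overline Q\setminus\{(0,0)\}$ is regular.
\end{thm}

\begin{rem}
The proof in \cite{CW} rests on the local energy inequality and $\var$-regularity.
Ours reduces \eqref{typeI} to a scalar differential inequality. Pointwise kernel
estimates of the kind we use are familiar from the forward self-similar problem;
see e.g.\ \cite{Br}.
\end{rem}

The second result removes the singularity and is our main concern. Its proof, in
Section \ref{secB}, does not depend on Section \ref{secA}.

\begin{thm}\label{thmB}
There is an absolute constant $c>0$ with the following property. Let $C_*>0$, and let
$u\in C^\infty(Q)$ be a $\lambda$-DSS solution of \eqref{NS} satisfying
\eqref{typeI}. If
\begin{equation}\label{range}
1<\lambda\le\lambda_*:=1+\frac{c}{(1+C_*)^2},
\end{equation}
then $u\equiv0$.
\end{thm}

\begin{rem}
We have not found the polynomial threshold \eqref{range} in the literature. A rotated
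self-similar solution with angular speed $\alpha\ne0$ is DSS, with $\log\lambda$ a
fixed multiple of $1/|\alpha|$ \cite[Section 1]{PV}. Under \eqref{typeI} it therefore
vanishes once $|\alpha|\ge C(1+C_*)^2$. We do not recover the results of \cite{PV} on
slow rotation or their local regularity criterion.
\end{rem}

\begin{rem}
The principle that a periodic orbit of very short period is stationary goes back to
Yorke \cite{Yo}. The device of applying a Poincar\'e inequality to the difference
of two time shifts, which has mean zero, is taken from Busenberg, Fisher and Martelli
\cite{BFM}. For the Navier-Stokes equations in the usual variables and for semilinear
parabolic equations, see Kukavica \cite{Ku} and Robinson and Vidal-L\'opez \cite{RV}.
The new point here is that the principle applies to the scaling flow. This flow moves
the point $x$ with speed comparable to $|x|$, so its orbits are not short when $|x|$
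is large. There we use the spatial decay in \eqref{typeI} instead.
\end{rem}

We finish the introduction by stating the standard facts that we use. Let $\mathbb P$
be the Leray projection and $K(\cdot,t)$ the kernel of $e^{t\Delta}\mathbb P\nabla\cdot$.
Then (see \cite[Section 3]{KNSS})
\begin{equation}\label{K}
|K(x,t)|\le\frac{C}{(|x|+\sqrt t\,)^4},\qquad
\int_{\R^3}\frac{dx}{(|x|+\sqrt t\,)^4}=\frac{C}{\sqrt t}.
\end{equation}
Under the hypotheses of either theorem, $u$ satisfies Duhamel's formula
\begin{equation}\label{D}
u(t)=e^{(t-t_0)\Delta}u(t_0)-\int_{t_0}^tK(t-\tau)*(u\otimes u)(\tau)\,d\tau,
\qquad t_0<t<0 .
\end{equation}
This is Lemma \ref{lemA} in the appendix; note that \eqref{typeI} gives
$\|u(t)\|_4\le CC_*(-t)^{-1/8}$. We quote two smoothing properties of solutions of
\eqref{D}.
\begin{itemize}
\item[(S1)] If $u$ is bounded on $\R^3\times[t_0,t_1]$, then so is
$(t-t_0)^{k/2}\nabla^ku$ for every $k$ \cite[Proposition 4.1]{KNSS}.
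\item[(S2)] If $u\in C((-\infty,0);L^p(\R^3))$ with $3\le p<\infty$, then $u$ is
bounded on $\R^3\times J$ for every compact $J\subset(-\infty,0)$.
\end{itemize}
Property (S2) is the classical local theory in $L^p$. The local solution of
\cite{Ka,Gi} is bounded away from the initial time, its existence time is uniform for
data in a compact subset of $L^p$, and it is unique in $C([0,T];L^p)$ (\cite{FJR} for
$p>3$, \cite{FLT} for $p=3$). We need (S2) only for Theorem \ref{thmA}.

\section{Decay of $\lambda$-DSS solutions -- Proof of Theorem \ref{thmA}}\label{secA}

For $r\ge0$ define
\[
\varphi(r)=\sup\big\{\sqrt{-t}\,|u(x,t)|:\ (x,t)\in Q,\ |x|\ge r\sqrt{-t}\,\big\},
\qquad G(r)=\int_0^r\varphi(\rho)^2\,d\rho .
\]
The function $\varphi$ is nonincreasing, and it does not change when $u$ is replaced
by $u_\theta$. The estimate \eqref{typeI} amounts to $\varphi(r)\le C/(1+r)$.

\step{1. The function $\varphi$ is bounded and tends to zero}
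Since $u_\lambda=u$, the supremum may be restricted to $t\in J=[-\lambda^2,-1]$. By
(S2) and (S1), $u$ and $\nabla u$ are bounded on $\R^3\times J$. A Lipschitz function
$f\in L^p(\R^3)$ vanishes at infinity and satisfies
$\|f\|_\infty^{p+3}\le C\|f\|_p^{p}\|\nabla f\|_\infty^{3}$. Hence $t\mapsto u(t)$ is
continuous from $J$ to $C_0(\R^3)$. Its range is compact, so $u(x,t)\to0$ as
$|x|\to\infty$, uniformly in $t\in J$. Thus $\varphi(0)<\infty$ and $\varphi(r)\to0$
as $r\to\infty$.

\step{2. An integral inequality}
We claim that there is a constant $C_1$ such that
\begin{equation}\label{hardy}
\varphi(r)\le C_1\frac{G(r)}{r}\qquad\forall\,r\ge4 .
\end{equation}
Let $|x|=r\ge4$. In \eqref{D} take $t=-1$ and let $t_0\to-\infty$. The first term is
at most $\varphi(0)/\sqrt{-t_0}$ and disappears. With $\tau=-\sigma^2$, \eqref{K} gives
\[
|u(x,-1)|\le C\int_1^\infty\!\!\int_{\R^3}
\frac{\varphi(|z|/\sigma)^2}{(|x-z|+\sqrt{\sigma^2-1}\,)^4}\,dz\,\frac{d\sigma}{\sigma}
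=I+II,
\]
where $I$ is the part with $|z|\ge r/2$ and $II$ the part with $|z|<r/2$. By
\eqref{K} and the monotonicity of $\varphi$,
\begin{align*}
I&\le C\int_1^\infty\varphi\Big(\frac r{2\sigma}\Big)^2
\frac{d\sigma}{\sigma\sqrt{\sigma^2-1}}\\
&\le C\varphi\Big(\frac r4\Big)^2
+C\int_2^\infty\varphi\Big(\frac r{2\sigma}\Big)^2\frac{d\sigma}{\sigma^2}
\le C\frac{G(r)}r .
\end{align*}
In $II$ we have $|x-z|+\sqrt{\sigma^2-1}\ge r/2+\sigma-1\ge(r+\sigma)/4$. Moreover,
\[
\int_{|z|<r/2}\varphi(|z|/\sigma)^2\,dz
\le Cr^2\int_0^{r/2}\varphi(\rho/\sigma)^2\,d\rho\le Cr^2\sigma\,G(r).
\]
Consequently
\[
II\le Cr^2G(r)\int_1^\infty\frac{d\sigma}{(r+\sigma)^4}\le C\frac{G(r)}r .
\]
So $|u(x,-1)|\le C_1G(|x|)/|x|$ for $|x|\ge4$, and the same holds for every $u_\theta$.
The ratio $G(r)/r$ is nonincreasing, because it is the mean over $(0,r)$ of a
nonincreasing function. Taking the supremum over $\theta>0$ and $|x|\ge r$ yields
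\eqref{hardy}.

\step{3. Proof of \eqref{typeI}}
Suppose that $G(r)\to\infty$ as $r\to\infty$. By \eqref{hardy}, for almost all large $r$,
\[
\Big(-\frac1G\Big)'=\frac{\varphi^2}{G^2}\le\frac{C_1^2}{r^2}.
\]
Integration over $(r,\infty)$ gives $G(r)/r\ge C_1^{-2}$ for all large $r$. This is
impossible, since $\varphi(r)\to0$ implies $G(r)/r\to0$. Hence $G$ is bounded, and
\eqref{hardy} together with $\varphi(0)<\infty$ gives $\varphi(r)\le C/(1+r)$. \done

\section{Proof of Theorem \ref{thmB}}\label{secB}

Put $M=1+C_*$ and $R=M/\var$, where $\var\in(0,\frac13]$ is an absolute constant to be
fixed in Step 3. We take $c=\var^3$, so that \eqref{range} reads
\[
0<\lambda-1\le\var R^{-2}.
\]
In Steps 1--3 the letter $C$ denotes absolute constants, independent of $\var$.

\step{1. The difference of two rescalings}
Every $u_\theta$ satisfies the hypotheses of the theorem with the same $C_*$ and
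$\lambda$. Fix $\mu>0$ and set
\[
w=u_\mu-u,\qquad N=\sup_Q\sqrt{-t}\,|w(x,t)|\le2M .
\]
Since $u_{\lambda\theta}=u_\theta$, the integral
$\int_\mu^{\lambda\mu}u_\theta\,d\theta/\theta$ does not depend on $\mu$. Therefore
\begin{equation}\label{mean}
\int_1^\lambda w_\theta\,\frac{d\theta}\theta=0\qquad\text{in }Q.
\end{equation}
Next we subtract the formulas \eqref{D} for $u_\mu$ and for $u$. At a point $(z,\tau)$
with $\tau\le-1$, \eqref{typeI} gives
\[
|u_\mu\otimes u_\mu-u\otimes u|=|w\otimes u_\mu+u\otimes w|\le\frac{2MN}{1+|z|}.
\]
The mean of $1/|z|$ over any sphere centred at $x$ is at most $1/|x|$, by Newton's
theorem. So the mean of $1/(1+|z|)$ is at most $\min\{1,1/|x|\}$. As the majorant of
$K$ in \eqref{K} is radial, we obtain, for $t_0<t\le-1$,
\begin{equation}\label{key}
\big|w(x,t)-\big(e^{(t-t_0)\Delta}w(t_0)\big)(x)\big|
\le CMN\sqrt{t-t_0}\,\min\Big\{1,\frac1{|x|}\Big\}.
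\end{equation}

\step{2. Estimate of $w$ at time $-1$}
If $|x|\ge R$, we apply \eqref{key} with $t_0=-16$ and $t=-1$. Since
$\|w(-16)\|_\infty\le N/4$ and $M/R=\var$, this gives
\begin{equation}\label{far}
|w(x,-1)|\le\frac N4+C\var N .
\end{equation}

Now let $|x|\le R$. Take $t_0=-1-2R^{-2}$ and $h(t)=e^{(t-t_0)\Delta}w(t_0)$. For
$\theta\in[1,\lambda]$ we have $\theta^2\le1+3\var R^{-2}\le1+R^{-2}$, so the time
$t=-\theta^2$ satisfies $R^{-2}\le t-t_0\le2R^{-2}$. At these times, \eqref{key} and
the usual estimates for the heat semigroup give, on all of $\R^3$,
\[
|w-h|\le C\var N,\qquad |h|\le N,\qquad|\nabla h|\le CRN,\qquad|\partial_th|\le CR^2N .
\]
Because $|x|\le R$, the last three bounds imply
\[
\Big|\frac{d}{d\theta}h_\theta(x,-1)\Big|
=\big|\big(h+\theta\,x\cdot\nabla h-2\theta^2\partial_th\big)(\theta x,-\theta^2)\big|
\le CR^2N .
\]
Together with the first bound, this shows that for all $\theta\in[1,\lambda]$
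\[
|w_\theta(x,-1)-w(x,-1)|\le C\var N+C(\lambda-1)R^2N\le C\var N .
\]
Averaging with respect to $d\theta/\theta$ and using \eqref{mean}, we get
\begin{equation}\label{near}
|w(x,-1)|\le C\var N .
\end{equation}

\step{3. The solution is self-similar}
Fix $\var$ so small that $C\var\le\frac14$ in \eqref{far} and \eqref{near}. Then
$\|w(-1)\|_\infty\le N/2$. Replacing $u$ by $u_\kappa$ replaces $w$ by $w_\kappa$ and
leaves $N$ unchanged. Hence $\kappa\|w(-\kappa^2)\|_\infty\le N/2$ for all $\kappa>0$,
that is, $N\le N/2$. Thus $N=0$, and $u_\mu=u$ for every $\mu>0$.

\step{4. The profile vanishes}
The argument in this step is that of \cite{NRS,Ts}. By Step 3,
$u(x,t)=U(x/\sqrt{-t})/\sqrt{-t}$ with $U=u(\cdot,-1)$. By \eqref{typeI} and (S1),
$|U(y)|\le M/(1+|y|)$, and $\nabla U$ and $\nabla^2U$ are bounded. Set
\[
b=U+\frac y2,\qquad\Omega=\nabla\times U,\qquad
\Pi=\pi(\cdot,-1)+\frac{|U|^2}2+\frac{y\cdot U}2 .
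\]
At $t=-1$, equation \eqref{NS} reads
$\frac12U+(b\cdot\nabla)U-\Delta U=-\nabla\pi$, or equivalently
\begin{equation}\label{grad}
\nabla\Pi=\Delta U+b\times\Omega .
\end{equation}
In particular $|\nabla\Pi|=O(|y|)$, and so $\Pi=O(|y|^2)$ at infinity. We have
$\nabla\times b=\Omega$ and $\nabla\times\Omega=-\Delta U$, so the divergence of
\eqref{grad} is $\Delta\Pi=|\Omega|^2+b\cdot\Delta U$. The scalar product of
\eqref{grad} with $b$ is $b\cdot\nabla\Pi=b\cdot\Delta U$. Hence
\begin{equation}\label{head}
L\Pi=|\Omega|^2\ge0,\qquad\text{where }L=\Delta-b\cdot\nabla .
\end{equation}
On the other hand, outside the closed ball $B=\{|y|^2\le10+2M\}$,
\[
L|y|^4=|y|^2\big(20-2|y|^2-4\,y\cdot U\big)<0 .
\]
For $\eta>0$ the function $\Pi-\eta|y|^4$ tends to $-\infty$ at infinity, so it attains
its maximum. At a maximum point $L(\Pi-\eta|y|^4)\le0$, so this point lies in $B$.
Letting $\eta\to0$ we find $\Pi\le\max_B\Pi$ on $\R^3$. By the strong maximum principle
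$\Pi$ is constant, and \eqref{head} gives $\Omega=0$. Then $U$ is harmonic and tends to
zero at infinity. Therefore $U=0$, and $u\equiv0$. \done

\appendix
\section{Remark on Duhamel's formula}

The following fact is well known (cf.\ \cite{FJR}). We include a proof, modelled on
\cite[Lemma 3.1]{KNSS}, to make clear that it requires no assumption on the pressure.

\begin{lem}\label{lemA}
Let $3\le p<\infty$, and let $u\in C^\infty(Q)$ be a solution of \eqref{NS} such that
$\|u(t)\|_p$ is locally bounded on $(-\infty,0)$. Then \eqref{D} holds.
\end{lem}

\noindent{\bf Proof}: Fix $t_0<t_1<0$. For $t\in[t_0,t_1]$ let $v(t)$ be the left side
of \eqref{D} minus the right side. By \eqref{K} and Young's inequality, $v(t)$ is
bounded in $L^p+L^{p/2}$. It is divergence free, it is continuous in $t$ as a
distribution, and $v(t_0)=0$. Moreover,
\[
\partial_tv-\Delta v=-\nabla\pi-(\mathrm{Id}-\mathbb P)\nabla\cdot(u\otimes u),
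\]
and the right side has zero curl. So for every $\psi\in C_c^\infty(\R^3)$ the function
$\psi*(\nabla\times v)$ is a bounded solution of the heat equation with zero initial
value, and therefore vanishes. Thus $v(t)$ has zero curl and zero divergence, and is
harmonic. By the mean value property, a harmonic function in $L^p+L^{p/2}$ is zero.
\done

\begin{thebibliography}{99}

\bibitem{Br} L. Brandolese, {\it Fine properties of self-similar solutions of the
Navier-Stokes equations}, Arch. Ration. Mech. Anal. {\bf 192} (2009), 375--401.

\bibitem{BFM} S. Busenberg, D. Fisher and M. Martelli, {\it Better bounds for periodic
solutions of differential equations in Banach spaces}, Proc. Amer. Math. Soc. {\bf 98}
(1986), 376--378.

\bibitem{CW} D. Chae and J. Wolf, {\it Removing discretely self-similar singularities
for the 3D Navier-Stokes equations}, Comm. Partial Differential Equations {\bf 42}
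(2017), 1359--1374.

\bibitem{FJR} E. B. Fabes, B. F. Jones and N. M. Rivi\`ere, {\it The initial value
problem for the Navier-Stokes equations with data in $L^p$}, Arch. Ration. Mech. Anal.
{\bf 45} (1972), 222--240.

\bibitem{FLT} G. Furioli, P. G. Lemari\'e-Rieusset and E. Terraneo, {\it Unicit\'e dans
$L^3(\R^3)$ et d'autres espaces fonctionnels limites pour Navier-Stokes}, Rev. Mat.
Iberoamericana {\bf 16} (2000), 605--667.

\bibitem{Gi} Y. Giga, {\it Solutions for semilinear parabolic equations in $L^p$ and
regularity of weak solutions of the Navier-Stokes system}, J. Differential Equations
{\bf 62} (1986), 186--212.

\bibitem{Ka} T. Kato, {\it Strong $L^p$-solutions of the Navier-Stokes equation in
$\R^m$, with applications to weak solutions}, Math. Z. {\bf 187} (1984), 471--480.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v{S}ver\'ak, {\it Liouville
theorems for the Navier-Stokes equations and applications}, Acta Math. {\bf 203}
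(2009), 83--105.

\bibitem{Ku} I. Kukavica, {\it An absence of a certain class of periodic solutions in
the Navier-Stokes equations}, J. Dynam. Differential Equations {\bf 6} (1994), 175--183.

\bibitem{LR} Z. Lei and X. Ren, {\it A simplified proof of finite-time blowup of
Navier-Stokes with smooth forcing}, arXiv:2611.41379 (2026).

\bibitem{Le} J. Leray, {\it Sur le mouvement d'un liquide visqueux emplissant
l'espace}, Acta Math. {\bf 63} (1934), 193--248.

\bibitem{NRS} J. Ne\v{c}as, M. R\r{u}\v{z}i\v{c}ka and V. \v{S}ver\'ak, {\it On Leray's
self-similar solutions of the Navier-Stokes equations}, Acta Math. {\bf 176} (1996),
283--294.

\bibitem{PV} B. Pineau and V. Vicol, {\it On rotated backwards self-similar solutions
of the incompressible 3D Navier-Stokes equations}, arXiv:2607.09619 (2026).

\bibitem{RV} J. C. Robinson and A. Vidal-L\'opez, {\it Minimal periods of semilinear
evolution equations with Lipschitz nonlinearity revisited}, J. Differential Equations
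{\bf 254} (2013), 4279--4289.

\bibitem{Ts} T.-P. Tsai, {\it On Leray's self-similar solutions of the Navier-Stokes
equations satisfying local energy estimates}, Arch. Ration. Mech. Anal. {\bf 143}
(1998), 29--51.

\bibitem{Yo} J. A. Yorke, {\it Periods of periodic solutions and the Lipschitz
constant}, Proc. Amer. Math. Soc. {\bf 22} (1969), 509--512.

\end{thebibliography}
\end{document}
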